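\documentclass[oneside,12pt]{amsart}
\usepackage{amscd,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\sq}{\operatorname{Sq}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{The $KO^{*}$-rings of all toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $KO^*$-algebra of an arbitrary toric manifold is computed from its simplicial complex and characteristic matrix, with no hypothesis on $\sq^2$-homology. An algebraic model and a presentation by generators and relations are given; both include the products which complexification fails to detect. The Witt ring is identified with a sum of relative cohomology groups of the orbit space under the cup product. The main tools are the squaring map of the torus and the Tate-valued Frobenius.
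\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Toric manifolds are understood here in the sense of Davis and Januszkiewicz \cite{dj}, that is, as quasitoric manifolds. Compact non-singular toric varieties, projective or not, are admitted as well. Such a manifold $M=M^{2n}$ is specified by a simplicial $(n-1)$-sphere $K$ on the vertices $1,\ldots,m$ and an integer $n\times m$ matrix $\lambda=(\lambda_{ji})$. For each $\sigma\in K$, the columns $\lambda_i$ with $i\in\sigma$ form part of a basis of $\Z^n$. A general reference is \cite{bp}.

The complex $K$-theory of $M$ is known from \cite{su} and \cite{san}. The group $KU^1(M)$ is zero, and $KU^0(M)$ is free abelian of finite rank, with
\begin{equation}\label{eqn:ku}
KU^0(M)\;\cong\;\Z[L_1^{\pm1},\ldots,L_m^{\pm1}]\Big/
\Big(\prod_{i\in\omega}(L_i-1)\ \ (\omega\notin K),\quad
\prod_{i=1}^m L_i^{\lambda_{ji}}-1\ \ (1\le j\le n)\Big).
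\end{equation}
Here $L_i$ is the line bundle associated to the $i$-th facet of the orbit space $P$.

For real $K$-theory, write
$$KO^*=\Z[\eta,\alpha,\beta^{\pm1}]/(2\eta,\eta^3,\eta\alpha,\alpha^2-4\beta),
\qquad KU^*=\Z[v^{\pm1}],$$
and let $c$ and $r$ denote complexification and realification. The \emph{Witt ring} $W^*(M)$ has components $W^d(M)=KO^{2d}(M)/\operatorname{im}r$. The Bott sequence takes the form
\begin{equation}\label{eqn:bott}
0\to KO^{2d-1}(M)\xrightarrow{\eta}KO^{2d-2}(M)\xrightarrow{v^{-1}c}KU^{2d}(M)
\xrightarrow{r}KO^{2d}(M)\xrightarrow{\eta}KO^{2d-1}(M)\to0.
\end{equation}

Bahri and Bendersky \cite{bb} determined the groups $KO^*(M)$ in terms of the action of $\sq^2$. Cai, Choi and Park \cite{ccp} made the answer combinatorial by expressing $W^*(M)$, additively, through the cohomology of full subcomplexes of $K$. The ring structure was found for families of Bott towers by Civan and Ray \cite{cr}. The closest result to those below is that of Astey, Bahri, Bendersky, Cohen, Davis, Gitler, Mahowald, Ray and Wood \cite[Theorem 6.5]{astey}: \emph{if the reduced $\sq^2$-homology of $M$ vanishes}, then
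\begin{equation}\label{eqn:old}
KO^*(M)\;\cong\;KO^*(\mathcal{DJ}(K))\big/r(J^{KU}),
\end{equation}
where $\mathcal{DJ}(K)$ is the Davis--Januszkiewicz space and $J^{KU}$ is the kernel of restriction from $KU^*(\mathcal{DJ}(K))$ to $KU^*(M)$. Related multiplicative calculations for other theories are those of Choi and Park \cite{cp}, for the cohomology of real toric spaces with $2$ inverted, and of Liu, Liu and Xu \cite{llx}, for Chow--Witt rings over real closed fields.

Two difficulties appear when the hypothesis of \eqref{eqn:old} is dropped. There are reduced classes outside the image of $r$, and products of such classes need not be determined by their complexifications, because $c$ has kernel $\eta^2W^{d+1}(M)$ on $KO^{2d}(M)$. Both are resolved in this paper, for every toric manifold. Theorem \ref{thm:main} describes $KO^*(M)$ as the quotient of an explicit ring by a realified ideal, in the manner of \eqref{eqn:old}. It also determines the multiplication on the groups of \cite{ccp}. Theorem \ref{thm:pres} converts this into generators and relations, with a formula for every structure constant.

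The first step is to let the torus act on $M$ through its squaring map. This produces an equivariant theory which, unlike $KO^*(\mathcal{DJ}(K))$, accounts for all of the Witt classes (Section \ref{sec:reduction}). The second is to compute the Tate spectrum of conjugation on its connective covers by localization to fixed points (Section \ref{sec:tate}). The use of Tate cohomology to compute Witt rings is due to Bousfield and was developed by Zibrowius \cite{zib}. Tate \emph{spectra} are needed here in order to see the kernel of $c$. The last step, in Section \ref{sec:proof}, removes the indeterminacy in products by naturality with respect to maps of chain complexes.

\section{The algebra $KO^*(M^{2n})$}\label{sec:model}

\subsection{Notation and statement of results}
The empty simplex is included in $K$. The orbit space $P$ is triangulated as the order complex of $K$, with simplices $(\sigma_0\supsetneq\cdots\supsetneq\sigma_p)$. For $\rho\in K$, the simplices with $\sigma_p\supseteq\rho$ form the face $F_\rho$, which is a cone with apex $\rho$. The facets are $F_i=F_{\{i\}}$. Let $C=C^*(P;\F_2)$ be the simplicial cochain algebra, with differential $\delta$.

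An element $\chi\in(\Z/2)^n$, regarded also as a vector of zeros and ones, is called a \emph{weight}. Set
$$\omega(\chi)=\{i:\langle\chi,\lambda_i\rangle\text{ is odd}\},\qquad
P_\chi=\bigcup_{i\in\omega(\chi)}F_i,\qquad C_\chi=C^*(P,P_\chi;\F_2).$$
Since $P_{\chi+\chi'}\subseteq P_\chi\cup P_{\chi'}$, the cup product maps $C_\chi\otimes C_{\chi'}$ to $C_{\chi+\chi'}$. So there is a commutative ring
$$H=\bigoplus_\chi H_\chi,\qquad H_\chi=H^*(P,P_\chi;\F_2).$$
For any graded group, a superscript $[d]$ denotes the sum of the components of degree congruent to $d$ modulo $4$.

\begin{defin}\label{def:rings}\
\begin{enumerate}
\item Let
$$R=\Z[t_1^{\pm1},\ldots,t_n^{\pm1},L_1^{\pm1},\ldots,L_m^{\pm1}]\Big/
\Big(\prod_{i\in\omega}(L_i-1)\ \ (\omega\notin K),\quad t_j^2-\prod_iL_i^{\lambda_{ji}}\Big),$$
with the conjugation $y\mapsto\bar y$ which inverts all $t_j$ and $L_i$. Let $J=(t_1-1,\ldots,t_n-1)$, so that $R/J=KU^0(M)$.
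\item Let $R_0$ be the subring generated by the $L_i^{\pm1}$ and put
$$t_\chi=\prod_jt_j^{\chi_j}\prod_iL_i^{-\lfloor\langle\chi,\lambda_i\rangle/2\rfloor},
\qquad R_\chi=t_\chi R_0.$$
Then $R=\bigoplus_\chi R_\chi$, and $t_\chi t_{\chi'}=t_{\chi+\chi'}\prod_{i\in\omega(\chi)\cap\omega(\chi')}L_i$.
\item Let $\A=\bigoplus_\chi\A_\chi$ be the quotient of $R/2\otimes C\otimes C$ by the ideal generated by
$$(L_i-1)\otimes a\otimes1\quad\text{and}\quad(L_i-1)\otimes1\otimes a,\qquad a\in C^*(P,F_i;\F_2).$$
It has the differential $\partial$ induced by $\delta$ and the involution $\tau(y\otimes a\otimes b)=\bar y\otimes b\otimes a$. Put $D=\partial+1+\tau$, so that $D^2=0$.
\item For $a,b\in C_\chi$, put $a\times b=t_\chi\otimes a\otimes b\in\A_\chi$.
\end{enumerate}
\end{defin}

The image $y\otimes1\otimes1\in\A$ of $y\in R$ is written simply $y$. For $i\in\omega(\chi)$, the element $L_i$ acts as the identity on $a\times b$. It follows that $\times\colon C_\chi\otimes C_\chi\to\A_\chi$ is a chain map satisfying
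$$\tau(a\times b)=b\times a,\qquad (a\times b)(a'\times b')=aa'\times bb'.$$

\begin{defin}\label{def:triples}
A \emph{triple} of degree $d\in\Z$ and weight $\chi$ is an element $(x,a,h)$ of $R_\chi\times C_\chi^{[d]}\times\A_\chi$ such that
$$\bar x=(-1)^dx,\qquad\delta a=0,\qquad Dh=x+a\times a.$$
Sums of triples of equal degree and weight, and products of arbitrary triples, are defined by
\begin{align}
(x,a,h)+(x',a',h')&=(x+x',\;a+a',\;h+h'+a\times a'),\label{eqn:sum}\\
(x,a,h)\cdot(x',a',h')&=(xx',\;aa',\;hx'+(a\times a)h').\label{eqn:product}
\end{align}
Let $\cO^d_\chi$ be the group of triples modulo the subgroup generated by
\begin{itemize}
\item[(A)] $(0,0,Dg)$ for $g\in\A_\chi$,
\item[(B)] $(0,\delta b,\;b\times\delta b+b\times b)$ for $b\in C_\chi^{[d-1]}$,
\item[(C)] $(0,0,b\times b)$ for cocycles $b$ in $C_\chi^{[d]}$ or in $C_\chi^{[d+2]}$.
\end{itemize}
Commutators are of type (A), so $\cO^d=\bigoplus_\chi\cO^d_\chi$ is an abelian group. A homomorphism $r_d\colon R\to\cO^d$ is defined on each $R_\chi$ by
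$$r_d(y)=(y+(-1)^d\bar y,\;0,\;y).$$
\end{defin}

\begin{thm}\label{thm:main}
Let $M$ be any toric manifold.
\begin{enumerate}
\item Formula \eqref{eqn:product} makes $\cO^*$ a graded ring, and there is an isomorphism of graded rings
$$\bigoplus_dKO^{2d}(M)\;\cong\;\bigoplus_d\cO^d\big/r_d(J).$$
Under it $c(x,a,h)=v^{-d}x$ and $r(v^{-d}y)=r_d(y)$, and $\beta$ is the triple $(1,1,0)$ of degree $-4$.
\item The map $(x,a,h)\mapsto[a]$ induces multiplicative isomorphisms
$$W^d(M)\;\cong\;H^{[d]}=\bigoplus_\chi H^{[d]}(P,P_\chi;\F_2).$$
\item Multiplication by $\eta$ identifies $W^d(M)$ with $KO^{2d-1}(M)$, and
$$\eta^2(x,a,h)=(0,0,a\times a)\in KO^{2d-2}(M).$$
\end{enumerate}
\end{thm}

Every class of odd degree is a multiple of $\eta$, and $\alpha=r_{-2}(1)$. So the theorem determines the entire $KO^*$-algebra. Since $P$ is contractible, $H^e_\chi\cong\widetilde H^{e-1}(K_{\omega(\chi)};\F_2)$, where $K_\omega$ is the full subcomplex on $\omega$. The additive content of part (2) is therefore the theorem of \cite{ccp}.

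\begin{cor}\label{cor:squares}
The square of every element of $\widetilde{KO}{}^{2d}(M)$ is a realification.
\end{cor}

\begin{proof}
For $\chi\neq0$ the set $P_\chi$ is non-empty, so $H^0=\F_2$. The ideal $H^{>0}$ is nilpotent and hence is the kernel of restriction to the Witt ring of a point. Squaring is additive on $H$ and maps $H_\chi^{>0}$ to $H^{>0}(P;\F_2)=0$.
\end{proof}

\begin{remark}
Realification is onto for the reduced theory of $\mathcal{DJ}(K)$ by \cite{astey}. So part (2) shows that the cokernel of $KO^{2d}(\mathcal{DJ}(K))\to KO^{2d}(M)$ is $\bigoplus_{\chi\ne0}H_\chi^{[d]}$. By \cite{ccp}, these groups all vanish exactly when $M$ is $\sq^2$-acyclic. In every other case the ring on the right of \eqref{eqn:old} has to be enlarged.
\end{remark}

\begin{exm}\label{exm:cp1}
For $M=\mathbb CP^1$, the orbit space is an interval and $t^2=L_1L_2^{-1}$. Let $p\in C^0$ be the characteristic function of $F_1$ and put
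$$x=t^{-1}(L_1-1),\qquad a=\delta p,\qquad h=t\otimes p\otimes p+t\otimes p\otimes a.$$
Then $\bar x=-x$ and $Dh=(t+t^{-1})\otimes p\otimes p+t\otimes a\otimes a=x+a\times a$. This triple has degree $1$ and generates $KO^2(\mathbb CP^1)\cong\Z$. It does not come from $\mathcal{DJ}(K)$.
\end{exm}

\subsection{A contraction of $\A$}\label{sec:contraction}
Let $T_\sigma\subseteq T^n$ be the subtorus determined by the $\lambda_i$ with $i\in\sigma$. Let $\widetilde T_\sigma$ be its inverse image under the squaring map of $T^n$, and let $G_\sigma$ be the character group of $\widetilde T_\sigma$. Identifying the $t_j$ with the coordinate characters gives
$$\Z[G_\sigma]=R/(L_i-1:i\notin\sigma).$$
The $L_i$ with $i\in\sigma$ are the characters of $T_\sigma$ dual to the $\lambda_i$, composed with squaring. They generate a free abelian subgroup of $G_\sigma$ whose cosets are represented by the $t_\chi$.

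Let $I_\rho\subset R_0$ be spanned by the products $\prod_{i\in\rho}(L_i^{k_i}-1)$ with all $k_i\neq0$. Then
\begin{gather}
R=\bigoplus_{\chi}\bigoplus_{\rho\in K}t_\chi I_\rho,\qquad
\Z[G_\sigma]=\bigoplus_\chi\bigoplus_{\rho\subseteq\sigma}t_\chi I_\rho,\label{eqn:split}\\
(\A,\partial)=\bigoplus_\chi\bigoplus_{\rho\in K}(t_\chi I_\rho/2)\otimes C^*(F_\rho;\F_2)\otimes C^*(F_\rho;\F_2).\label{eqn:splitA}
\end{gather}
On $C^*(F_\rho;\F_2)$, let $(s_\rho f)(\sigma_0,\ldots,\sigma_p)=f(\sigma_0,\ldots,\sigma_p,\rho)$, interpreted as zero if $\sigma_p=\rho$. Let $\pi_\rho f$ be the constant $0$-cochain with value $f(\rho)$. Define operators on $\A$, the first two summand by summand, by
$$s=1\otimes(s_\rho\otimes1+\pi_\rho\otimes s_\rho),\qquad \pi=1\otimes\pi_\rho\otimes\pi_\rho,\qquad N=1+\tau,$$
\begin{equation}\label{eqn:kappa}
S=s\sum_{j\ge0}(Ns)^j,\qquad\kappa=\pi\sum_{j\ge0}(Ns)^j.
\end{equation}
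The sums are finite because $s$ lowers degree. All these operators preserve weight, and $\pi$ and $\kappa$ are retractions onto $R/2\subseteq\A^0$.

\begin{lem}\label{lem:contraction}\
\begin{enumerate}
\item The diagram $\sigma\mapsto\Z[G_\sigma]$ has limit $R$ and no higher limits, and likewise modulo $2$.
\item $\partial s+s\partial=1+\pi$ and $DS+SD=1+\kappa$. In particular, the inclusion $R/2\to\A$ is a homology isomorphism for both $\partial$ and $D$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqn:split}, the derived limits are the sums of the groups $H^*(F_\rho;t_\chi I_\rho)$, and each $F_\rho$ is contractible. This proves (1). The first identity in (2) follows from the cone identity $\delta s_\rho+s_\rho\delta=1+\pi_\rho$. For the second, notice that $S=s(1+Ns)^{-1}=(1+sN)^{-1}s$, and that $ND=DN$, $N^2=0$ and $sN\pi=0$. Therefore
\begin{align*}
(1+sN)(DS+SD)(1+Ns)&=Ds+sD=1+\pi+Ns+sN\\
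&=(1+sN)(1+\kappa)(1+Ns),
\end{align*}
and the outer factors are invertible.
\end{proof}

\section{The squaring map of the torus}\label{sec:reduction}

All equivariant spectra below are spectra with an action of the group $C_2$ of order two, in the Borel sense. For such a spectrum $Y$ there is a fibre sequence
\begin{equation}\label{eqn:norm}
Y_{hC_2}\longrightarrow Y^{hC_2}\longrightarrow Y^{tC_2}.
\end{equation}
The Tate construction $Y^{tC_2}$ is exact and lax symmetric monoidal, and it vanishes on induced spectra; see \cite[Chapter I]{ns}. For a pointed space $X$, the spectrum of pointed maps is written $Y^X$.

Conjugation acts on the $E_\infty$-ring $KU$ with $KU^{hC_2}=KO$, by \cite{atiyah}. The maps $c$ and $r$ are the forgetful map and the transfer. Let $C_2$ act on the group ring $KU[G_\sigma]=KU\wedge(G_\sigma)_+$ by conjugation on $KU$ and inversion on $G_\sigma$, and set
$$E=\holim_{\sigma\in K}KU[G_\sigma].$$
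This is an $E_\infty$-ring with $C_2$-action, graded by weight. Lemma \ref{lem:contraction} gives $\pi_*E=R[v^{\pm1}]$.

The manifold $M=(T^n\times P)/\!\sim$ is the homotopy colimit of the orbits $T^n/T_\sigma$, which squaring identifies with $T^n/\widetilde T_\sigma$. A character $g\in G_\sigma$ defines the line bundle $T^n\times_{\widetilde T_\sigma}\mathbb C_g$ on this orbit. The construction is symmetric monoidal, is natural in $\sigma$, and takes inversion to conjugation. So it defines an equivariant map of $E_\infty$-rings
\begin{equation}\label{eqn:EtoM}
E\longrightarrow\holim_\sigma KU^{(T^n/\widetilde T_\sigma)_+}=KU^{M_+}.
\end{equation}
The characters $t_j$ extend to $T^n$ and give trivial bundles. The compatible families of characters $L_i$ give the facet line bundles. (The two conventions for the latter differ by simultaneous inversion, which preserves \eqref{eqn:ku}.) Hence \eqref{eqn:EtoM} induces the projection $R\to R/J$.

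\begin{lem}\label{lem:J}
The Tate cohomology $\widehat H^*(C_2;J)$ is zero.
\end{lem}

\begin{proof}
The ring $R_0$ is a localization of the integral face ring of the sphere $K$, in the variables $L_i-1$. It is Cohen--Macaulay by Reisner's theorem \cite{reisner}, and its maximal ideals have height $n+1$. The same holds for its finite free extension $R$. Since $R/J$ is finite and free over $\Z$, the $n$ elements $t_j-1$ form a regular sequence at each maximal ideal containing them. So the Koszul complex, with $\epsilon_j\mapsto t_j-1$, resolves $R/J$.

Extend conjugation multiplicatively to this complex by $\bar\epsilon_j=-t_j^{-1}\epsilon_j$. This is an involution which commutes with the differential. For a non-empty set $I\subseteq\{1,\ldots,n\}$ with characteristic vector $\chi_I$, it interchanges $R_\chi\epsilon_I$ and $R_{\chi+\chi_I}\epsilon_I$. So $R\epsilon_I$ is an induced $C_2$-module, and $J$ has a finite resolution by induced modules.
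\end{proof}

\begin{prop}\label{prop:reduction}
The map \eqref{eqn:EtoM} induces multiplicative isomorphisms
$$\pi_{-2d}(E^{hC_2})\big/r(v^{-d}J)\;\cong\;KO^{2d}(M).$$
\end{prop}

\begin{proof}
The fibre $Z$ of \eqref{eqn:EtoM} has $\pi_*Z=J[v^{\pm1}]$. Twisting a module by the sign only shifts its Tate cohomology. So, by Lemma \ref{lem:J}, the homotopy fixed point spectral sequence of $Z$ is concentrated in filtration zero, where every class is a norm. Thus $\pi_*Z^{hC_2}$ vanishes in odd degrees and consists of transfers in even degrees. The result follows from the exact sequence of $Z^{hC_2}\to E^{hC_2}\to KO^{M_+}$.
\end{proof}

\section{The Tate spectra of connective covers}\label{sec:tate}

\subsection{Complexes with involution}\label{sec:complexes}
Write $F=H\F_2$ and identify $F$-modules with complexes over $\F_2$. For a bounded complex $(B,\partial)$ with involution $\tau$, the spectrum $B^{tC_2}$ is represented by the normalized cochains of $C_2$ with the periodicity class inverted. This is the complex $B[u^{\pm1}]$, where $u$ has cohomological degree $1$, with differential $\partial+u(1+\tau)$ and pairings
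\begin{equation}\label{eqn:cup}
(bu^i)(b'u^j)=b\,\tau^i(b')\,u^{i+j}.
\end{equation}
Setting $u=1$ identifies each degree with $B$, and the differential with $D=\partial+1+\tau$. So every homotopy group of $B^{tC_2}$ is $H(B,D)$. A $D$-cycle is a point of $\Omega^\infty B^{tC_2}$. The homotopy classes of paths between two cycles $y$ and $y'$ are the elements $h$ with $Dh=y+y'$, modulo $D$-boundaries.

Let $V$ be a finite-dimensional complex, and let $C_2$ interchange the factors of $V\otimes V$. Then
\begin{equation}\label{eqn:steenrod}
H^*(V)\longrightarrow H(V\otimes V,D),\qquad[a]\longmapsto[a\otimes a]
\end{equation}
is an isomorphism; this is Steenrod's construction. Indeed, both sides are additive in $V$ and vanish on contractible complexes, and the claim is clear when $V$ has dimension one. The two sides of \eqref{eqn:steenrod} will be identified.

\subsection{The coefficients}
Let $k_d$ be the connective cover of $\Sigma^{2d}KU$. These spectra form a graded associative algebra over the $E_\infty$-ring $k_0=ku$. Reduction of $\pi_0$ modulo $2$ gives equivariant multiplicative maps $k_d\to F$, where $C_2$ acts trivially on $F$. Put
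$$\widehat k_d=k_d^{\,tC_2},\qquad\widehat k=\widehat k_0,\qquad\widehat F=F^{tC_2},$$
and let $\varrho\colon\widehat k_d\to\widehat F$ be the induced maps. The next calculation is well known; compare \cite{greenlees}.

\begin{lem}\label{lem:coefficients}
The group $\pi_j\widehat k_d$ is $\Z/2$ for $j\equiv d\pmod4$ and is zero otherwise. The map $\varrho$ is injective on homotopy groups.
\end{lem}

\begin{proof}
The Tate spectral sequence of $KU$ has $E_2=\F_2[\xi^{\pm1},\eta^{\pm1}]$, where $\eta\in\widehat H^1(C_2;\pi_2)$ and $\xi=\eta^2v^{-2}\in\widehat H^2(C_2;\pi_0)$. The standard differential $d_3(v^2)=\eta^3$ gives $d_3(\xi^i\eta^j)=i\,\xi^{i+1}\eta^{j+1}$. The $E_2$-term for $\Sigma^{-2d}k_d$ is the part with $j\geq-d$. Its $E_4$-term is therefore spanned by the classes $\xi^{2i}\eta^{-d}$, of total degree $-d-4i$. These lie on the bottom row, so they survive and are detected in $\widehat H^*(C_2;\pi_0k_d)$. That group is killed by $2$, and so it injects into $\widehat H^*(C_2;\F_2)$.
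\end{proof}

The next proposition makes $\widehat k$-cohomology a functor of mod $2$ cochains. Two published results are needed.

First, by Mahowald \cite{mahowald}, $F$ is the Thom spectrum of the double loop map $\Omega^2S^3\to BO$ which extends the generator of $\pi_1BO$. By the universal property of Thom spectra \cite{ab}, $E_2$-maps from $F$ to an $E_\infty$-ring $B$ correspond to null-homotopies of the pointed map $S^1\to BGL_1B$ representing $-1$. So they exist if $2=0$ in $\pi_0B$, and their homotopy classes then form a torsor under $\pi_1B$.

Second, Nikolaus and Scholze \cite[Sections III.1, III.3 and IV.1]{ns} construct the lax symmetric monoidal Tate diagonal. For $F$-modules it gives a lax symmetric monoidal transformation of exact functors
$$\Delta\colon V\longrightarrow(V\otimes_FV)^{tC_2}.$$
Its value at $F$ is the Tate-valued Frobenius $\mathrm{Fr}\colon F\to\widehat F$, an $E_\infty$-map which induces the total Steenrod square \cite[Theorem IV.1.15]{ns}.

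\begin{prop}\label{prop:frobenius}
There is an exact monoidal functor $\Phi$ from finite-dimensional complexes over $\F_2$ to $\widehat k$-modules, with monoidal natural equivalences
$$\Phi(F^X)\simeq\widehat k^X,\qquad\widehat F\otimes_{\widehat k}\Phi(V)\simeq(V\otimes V)^{tC_2},$$
where $X$ is a finite pointed complex. As a lax monoidal transformation, the composite
$$\widehat k^X\simeq\Phi(F^X)\longrightarrow(F^{X\wedge X})^{tC_2}\longrightarrow(F^X)^{tC_2}=\widehat F^X,$$
in which the last map is restriction to the diagonal, is $\varrho^X$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:coefficients} there is an $E_2$-map $\varphi\colon F\to\widehat k$. Since $\pi_1\widehat F=\Z/2$, there are exactly two classes of $E_2$-maps $F\to\widehat F$. One is $\mathrm{Fr}$. The other is the map $\iota\colon F\to F^{hC_2}\to\widehat F$ given by the trivial action: on the generator $w\in H^1(\mathbb RP^2;\F_2)$ they take the distinct values $w+w^2u^{-1}$ and $w$. Now $\varrho\varphi$ factors through $H\Z^{tC_2}$, whereas $\iota$ does not, because $\iota(w)=w$ has Bockstein $w^2\neq0$. Hence $\varrho\varphi\simeq\mathrm{Fr}$ as $E_2$-maps.

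Set $\Phi(V)=\widehat k\otimes_{F,\varphi}V$. Extension of scalars along an $E_2$-map is monoidal, compatibly with composition \cite[Section 7.1.2]{lurie}. The first equivalence follows because $F^X$ is extended from the Spanier--Whitehead dual of $X$. The second is the composite
$$\widehat F\otimes_{\widehat k}\Phi(V)\simeq\widehat F\otimes_{F,\mathrm{Fr}}V\longrightarrow(V\otimes V)^{tC_2},$$
where the arrow is the linear extension of $\Delta$. It is an equivalence for $V=F$, and so in general by exactness. (For this description of the Frobenius twist see also \cite[Section 2.2]{carmeli}.)

Finally, $\widehat k^X$ and $\widehat F^X$ take finite colimits in $X$ to limits, and finite pointed complexes are freely generated under finite colimits by the unit $S^0$. So a lax monoidal transformation between these functors is determined by the ring map it gives at $S^0$. For the composite in question that map is $\varrho$.
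\end{proof}

Put $\Phi_d(V)=\widehat k_d\otimes_{\widehat k}\Phi(V)$. There are pairings $\Phi_d(V)\wedge\Phi_{d'}(V')\to\Phi_{d+d'}(V\otimes V')$, and $\varrho$ induces natural maps
$$\theta\colon\Phi_d(V)\longrightarrow(V\otimes V)^{tC_2}$$
compatible with them. Every $V$ is equivalent to a sum of shifts of $F$. So Lemma \ref{lem:coefficients} shows that
\begin{equation}\label{eqn:theta}
\pi_j\theta\ \text{ is the inclusion }\ H^{[d-j]}(V)\subseteq H^*(V).
\end{equation}

\subsection{Localization to fixed points}
Let $Y_d$ be the connective cover of $\Sigma^{2d}E$. By Lemma \ref{lem:contraction}, $Y_d=\holim_\sigma k_d[G_\sigma]$. Its group $\pi_0$ is $R(d)$, meaning $R$ with the involution $y\mapsto(-1)^d\bar y$. Write $Y_{d,\chi}$ for the summand of weight $\chi$.

\begin{prop}\label{prop:localization}
The map $\times\colon C_\chi\otimes C_\chi\to\A_\chi$ induces an equivalence of Tate spectra. There are equivalences $Y_{d,\chi}^{tC_2}\simeq\Phi_d(C_\chi)$ under which the map $Y_{d,\chi}^{tC_2}\to(R_\chi/2)^{tC_2}\simeq\A_\chi^{tC_2}$ becomes
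$$\Phi_d(C_\chi)\xrightarrow{\ \theta\ }(C_\chi\otimes C_\chi)^{tC_2}\xrightarrow{\ \times\ }\A_\chi^{tC_2}.$$
This is an identification of maps of associative ring spectra graded by $(d,\chi)$.
\end{prop}

\begin{proof}
An element of weight $\chi$ in $G_\sigma$ has the form $t_\chi\prod_{i\in\sigma}L_i^{n_i}$, and its square is $\prod_{i\in\sigma\cap\omega(\chi)}L_i\cdot\prod_{i\in\sigma}L_i^{2n_i}$. So inversion fixes exactly one such element, namely $t_\chi$, when $\sigma\cap\omega(\chi)=\emptyset$, and fixes none otherwise.

Let $Z$ be $k_d$ or $F$, and let $X=P/P_\chi$, with $P/\emptyset=P_+$. The fixed elements span a subdiagram of $Z[G_\sigma]_\chi$ whose homotopy limit is $Z^X$. The quotient diagram consists of induced spectra, and the homotopy limit is finite. Hence
\begin{equation}\label{eqn:fixed}
Z^X\longrightarrow\holim_\sigma Z[G_\sigma]_\chi
\end{equation}
induces an equivalence of Tate spectra. It is natural in $Z$, and it is multiplicative because the fixed elements form a subgroup of $G_\sigma$. Taking $Z=k_d$ gives $Y_{d,\chi}^{tC_2}\simeq\widehat k_d^X\simeq\Phi_d(C_\chi)$, and identifies the map to $(R_\chi/2)^{tC_2}$ with $\varrho^X$.

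Next, $\A$ is the standard double cochain complex, with its cup product, for the diagram $(\sigma,\sigma')\mapsto\F_2[G_{\sigma\cap\sigma'}]$ on $K\times K$. The involution $\tau$ combines inversion with the interchange of $\sigma$ and $\sigma'$. The map $\times$ is induced by the inclusion of the subdiagram spanned by $t_\chi$ over the pairs with $\sigma$ and $\sigma'$ both disjoint from $\omega(\chi)$. So restriction to the diagonal of $K\times K$ gives an equivariant commutative square, multiplicative in $\chi$,
$$\begin{CD}
C_\chi\otimes C_\chi\simeq F^{X\wedge X}@>{\times}>>\holim\limits_{\sigma,\sigma'}F[G_{\sigma\cap\sigma'}]_\chi\simeq\A_\chi\\
@VVV @VVV\\
F^X@>>>\holim\limits_\sigma F[G_\sigma]_\chi\simeq R_\chi/2.
\end{CD}$$
The right-hand map is inverse to the equivalence of Lemma \ref{lem:contraction}. The bottom map is \eqref{eqn:fixed}. The left-hand map induces an equivalence of Tate spectra because $X\wedge X$ is built from its diagonal by attaching finitely many free cells. So the top map induces an equivalence too, and the last part of Proposition \ref{prop:frobenius} completes the proof.
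\end{proof}

From now on $H(\A,D)=H(R/2,N)$ is identified with $H$ by $[a]\mapsto[a\times a]$ in each weight. Let $U_+$ and $U_-$ be the subgroups of $H$ represented by elements $y\in R$ with $\bar y=y$ and with $\bar y=-y$ respectively. Reduction modulo $2$ is injective on Tate cohomology, so it maps $\pi_jR(d)^{tC_2}$ isomorphically onto $U_\pm$, where the sign is $(-1)^{d+j}$.

\begin{lem}\label{lem:parity}
$U_+=H^{\mathrm{even}}$ and $U_-=H^{\mathrm{odd}}$.
\end{lem}

\begin{proof}
The map $Y_d^{tC_2}\to\A^{tC_2}$ factors through $R(d)^{tC_2}$. So \eqref{eqn:theta} gives $H^{\mathrm{even}}\subseteq U_+$ and $H^{\mathrm{odd}}\subseteq U_-$. It remains to show that $U_+\cap U_-=0$. Suppose that $\bar x=x$, $\bar y=-y$ and $x-y=z+\bar z+2w$. Adding the conjugate equation and dividing by $2$ gives $x=(z+w)+\overline{(z+w)}$, so $x$ represents zero.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

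All constructions in this section respect weight, which is omitted from the notation. In particular, $C$ stands for $C_\chi$.

\subsection{A pullback description}
Let $\Gamma^d$ be $\pi_0$ of the homotopy pullback of
\begin{equation}\label{eqn:cospan}
R(d)^{hC_2}\longrightarrow\A^{tC_2}\longleftarrow\Phi_d(C).
\end{equation}
This is modelled on the square which relates Hermitian $K$-theory, $K$-theory and $L$-theory; compare \cite{schlichting}. An element of $\Gamma^d$ is represented by an invariant $x\in R(d)$, a point $l$ of $\Omega^\infty\Phi_d(C)$ and a path from the image of $l$ to $x$. Since $\pi_1R(d)^{hC_2}=0$, the Mayer--Vietoris sequence and \eqref{eqn:theta} give
\begin{equation}\label{eqn:mv}
0\longrightarrow H/H^{[d-1]}\longrightarrow\Gamma^d\longrightarrow B^d\longrightarrow0,
\end{equation}
where $B^d=\{x\in R:\bar x=(-1)^dx,\ [x]\in H^{[d]}\}$.

An element lying over $x$ acts on the left-hand terms by multiplication by $[x]$. So the images of the groups $H^{[d]}\oplus H^{[d+2]}$ form an ideal in the ring $\Gamma^*$. Let $\overline\Gamma{}^*$ be the quotient. It fits in an exact sequence
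\begin{equation}\label{eqn:mv2}
0\longrightarrow H^{[d+1]}\longrightarrow\overline\Gamma{}^d\longrightarrow B^d\longrightarrow0.
\end{equation}

\begin{lem}\label{lem:pullback}
There are multiplicative isomorphisms $\pi_{-2d}(E^{hC_2})\cong\overline\Gamma{}^d$.
\end{lem}

\begin{proof}
The cofibre of $Y_d\to\Sigma^{2d}E$ has homotopy in negative degrees only, and so do its homotopy fixed points. Hence $\pi_{-2d}E^{hC_2}=\pi_0Y_d^{hC_2}$. Consider the square
$$\begin{CD}
Y_d^{hC_2}@>>>Y_d^{tC_2}\\
@VVV @VVV\\
R(d)^{hC_2}@>>>R(d)^{tC_2}.
\end{CD}$$
By \eqref{eqn:norm} its total fibre is the homotopy orbit spectrum of the fibre of $Y_d\to R(d)$, which has no homotopy below degree $2$. So $\pi_0Y_d^{hC_2}$ is $\pi_0$ of the pullback. By \eqref{eqn:theta} and Lemma \ref{lem:parity}, the Mayer--Vietoris sequence of this pullback is
$$0\longrightarrow\big(H^{[d-1]}\oplus H^{[d+1]}\big)/H^{[d-1]}\longrightarrow\pi_0Y_d^{hC_2}\longrightarrow B^d\longrightarrow0.$$
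Proposition \ref{prop:localization} supplies a multiplicative map to $\Gamma^d$. The resulting map from this sequence to \eqref{eqn:mv2} is an isomorphism at both ends.
\end{proof}

\subsection{Preferred lifts of cocycles}
Let $V$ be a finite-dimensional complex and $a\in V^{[d]}$ a cocycle. A \emph{lift} of $a$ is a path component of the homotopy fibre of $\Omega^\infty\theta$ over the point $a\otimes a$. It is represented by a point $l$ of $\Omega^\infty\Phi_d(V)$ together with a path $\gamma$ from $\theta(l)$ to $a\otimes a$. By \eqref{eqn:theta}, lifts exist and form a torsor under $H^*(V)/H^{[d-1]}(V)$.

Two lifts are called \emph{equivalent} if their difference has no component in $H^{[d+1]}(V)$. Chain maps take lifts to lifts and respect equivalence. A lift of $a$ is \emph{preferred} if it is the image of a lift of some $a'$ under a chain map $V'\to V$ which takes $a'$ to $a$, where $H^{[d+1]}(V')=0$.

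\begin{lem}\label{lem:preferred}
Every cocycle $a\in V^{[d]}$ has a preferred lift, and any two are equivalent.
\end{lem}

\begin{proof}
Let $\langle a\rangle\subseteq V$ be the span of the homogeneous components of $a$. It is a subcomplex concentrated in degrees congruent to $d$. So all lifts of $a$ in $\langle a\rangle$ are equivalent, and their images in $V$ are preferred. Now let $V'$ and $a'$ be as in the definition. Every lift of $a'$ in $V'$ is equivalent to one coming from $\langle a'\rangle$, and the map $\langle a'\rangle\to V$ factors through $\langle a\rangle$.
\end{proof}

\subsection{The comparison with triples}
Given a triple $(x,a,h)$, choose a preferred lift $(l,\gamma)$ of $a$ in $C$. The image of $\gamma$ in $\Omega^\infty\A^{tC_2}$ ends at $a\times a$, and $h$ is a path from $a\times a$ to $x$. Together with $x$ and $l$, the concatenation defines an element
$$\psi(x,a,h)\in\overline\Gamma{}^d,$$
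which is independent of the choice by Lemma \ref{lem:preferred}.

\begin{prop}\label{prop:psi}
The map $\psi$ takes \eqref{eqn:sum} to the sum and \eqref{eqn:product} to the product. It induces an isomorphism $\cO^d\cong\overline\Gamma{}^d$.
\end{prop}

\begin{proof}
Let $(x,a,h)$ and $(x',a',h')$ be triples. Choose lifts $(l,\gamma)$ in $\langle a\rangle$ and $(l',\gamma')$ in $\langle a'\rangle$.

\emph{Sums.} The element $a\otimes a'$ is a path from $a\otimes a+a'\otimes a'$ to $(a+a')\otimes(a+a')$. Following $\gamma+\gamma'$ by this path gives a lift of $a+a'$. It is defined in $\langle a\rangle\oplus\langle a'\rangle$, so its image in $C$ is preferred. The path $a\times a'$ followed by $h+h'+a\times a'$ is $h+h'$. Hence $\psi$ is additive.

\emph{Products.} In the complex of Section \ref{sec:complexes}, the point $a\otimes a$ involves only even powers of $u$, because the components of $a$ have degrees of equal parity. So by \eqref{eqn:cup} the product of the points $a\otimes a$ and $a'\otimes a'$ is exactly $(a\otimes a')\otimes(a\otimes a')$. The products of $l$ with $l'$ and of $\gamma$ with $\gamma'$ therefore form a lift of $a\otimes a'$ in $\langle a\rangle\otimes\langle a'\rangle$. This complex is concentrated in degrees congruent to $d+d'$. So the image of the lift under the cup product is a preferred lift of $aa'$.

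The product of the paths $h$ and $h'$ is homotopic to the concatenation
$$(a\times a)(a'\times a')\xrightarrow{\ (a\times a)h'\ }(a\times a)x'\xrightarrow{\ hx'\ }xx'.$$
No twist arises from \eqref{eqn:cup}: in the first path the left factor involves even powers of $u$, and in the second the right factor is $\tau$-invariant. This is formula \eqref{eqn:product}.

\emph{Relations.} A triple of type (A) gives a null-homotopic loop, and one of type (C) is zero by the definition of $\overline\Gamma{}^d$. For type (B), let $V$ be the acyclic complex whose basis consists of symbols for the homogeneous components of $b$ and their coboundaries. In $V\otimes V$,
$$D(b\otimes\delta b+b\otimes b)=\delta b\otimes\delta b.$$
A lift of $\delta b$ in $V$ maps to a preferred lift in $C$. So the value of $\psi$ comes from the pullback of $0\to(V\otimes V)^{tC_2}\leftarrow\Phi_d(V)$, which is contractible. Thus $\psi$ is defined on $\cO^d$.

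\emph{Bijectivity.} By the definition of $B^d$, every $x\in B^d$ occurs in a triple. If $x=0$, then $[a]=0$, and relation (B) reduces the triple to the form $(0,0,h)$ with $Dh=0$. Modulo $D$-boundaries, $h$ is a sum of terms $b\times b$ with $b$ a homogeneous cocycle. So (A) and (C) show that $[b]\mapsto(0,0,b\times b)$ maps $H^{[d+1]}$ onto the kernel of $\cO^d\to B^d$. The composite of this map with $\psi$ is the inclusion in \eqref{eqn:mv2}. Hence $\psi$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:pullback} and Proposition \ref{prop:psi} show that \eqref{eqn:product} descends to a ring structure on $\cO^*$, and that $\cO^d\cong\pi_{-2d}E^{hC_2}$ multiplicatively. By construction, the forgetful map takes $(x,a,h)$ to $v^{-d}x$.

The transfer of $y\in\pi_0Y_d$ factors through $(Y_d)_{hC_2}$. By \eqref{eqn:norm} its image in $\Gamma^d$ consists of the norm $y+(-1)^d\bar y$, the point $l=0$, and the canonical null-homotopy $yu^{-1}$ of the norm in the Tate complex. This is $\psi(r_d(y))$. Proposition \ref{prop:reduction} now gives the isomorphism in (1). The construction is compatible with the unit $KU\to E$, which corresponds to the case of a point, where $R=\Z$ and $C=\A=\F_2$. There a class of degree $-4$ is determined by $x$, so $\beta=(1,1,0)$.

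Since $Y_d$ is connective, \eqref{eqn:norm} shows that the cokernel of the transfer on $\pi_0$ is $\pi_0Y_d^{tC_2}=H^{[d]}$. The projection is $(x,a,h)\mapsto[a]$, which proves (2).

The first assertion of (3) follows from \eqref{eqn:bott}. Finally $\eta^2=r(v)$, so the projection formula $z\,r(y)=r(c(z)y)$ gives
$$\eta^2(x,a,h)=r_{d-1}(x)=(0,0,x)=(0,0,a\times a),$$
the last equality by relation (A).
\end{proof}

\section{Generators and relations}\label{sec:presentation}

\subsection{Notation and statement of results}
The operators \eqref{eqn:kappa} allow Theorem \ref{thm:main} to be restated in terms of the finitely generated group $KU^0(M)$. Choose cocycles $a_i\in C_{\chi_i}^{e_i}$ whose classes form a basis of $H$, with $a_0=1$. Put
$$q_i=\kappa(a_i\times a_i)\in R/2,\qquad h_i=S(a_i\times a_i)\in\A,$$
and choose $x_i\in KU^0(M)$, with $x_0=1$, solving the linear conditions
\begin{equation}\label{eqn:xi}
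\bar x_i=(-1)^{e_i}x_i,\qquad x_i\equiv q_i\ \text{ in }KU^0(M)/2.
\end{equation}
It is shown below that solutions exist.

For each pair $i,j$, write $a_ia_j=\sum_ka_k+\delta b$ in $C_{\chi_i+\chi_j}^{e_i+e_j}$, where $k$ runs over a set $I(i,j)$. With $k$ and $l$ ranging over this set, define
$$g_{ij}=h_iq_j+(a_i\times a_i)h_j+\sum_kh_k+\sum_{k<l}a_k\times a_l+\Big(b+\sum_ka_k\Big)\times\delta b+b\times b.$$
Let $y\in KU^0(M)$ be any element congruent modulo $2$ to the image of $\kappa(g_{ij})$, and set
\begin{equation}\label{eqn:yij}
y_{ij}=\tfrac12\Big(x_ix_j-\sum_kx_k+y-(-1)^{e_i+e_j}\bar y\Big).
\end{equation}

\begin{thm}\label{thm:pres}
Let $M$ be any toric manifold. The elements $y_{ij}$ lie in $KU^0(M)$. As a commutative $KO^*$-algebra, $KO^*(M)$ is generated by classes $z_i$ of degree $2e_i$, with $c(z_i)=v^{-e_i}x_i$, and by the classes $r_d(y)=r(v^{-d}y)$ for $y\in KU^0(M)$. A complete set of relations is the following.
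\begin{itemize}
\item[(I)] Each $r_d$ is additive, $r_d(\bar y)=(-1)^dr_d(y)$, and
$$\eta\,r_d(y)=0,\qquad\alpha\,r_d(y)=2r_{d-2}(y),\qquad\beta\,r_d(y)=r_{d-4}(y).$$
\item[(II)] $z_0=1$, and
$$r_{e_i}(x_i)=2z_i,\quad r_{e_i-1}(x_i)=\eta^2z_i,\quad r_{e_i-2}(x_i)=\alpha z_i,\quad r_{e_i-3}(x_i)=0.$$
\item[(III)] $r_d(y)\,r_{d'}(y')=r_{d+d'}\big(yy'+(-1)^{d'}y\bar y'\big)$ and $z_i\,r_d(y)=r_{d+e_i}(x_iy)$.
\smallskip
\item[(IV)] $z_iz_j=\sum_{k\in I(i,j)}z_k+r_{e_i+e_j}(y_{ij})$.
\end{itemize}
\end{thm}

When $M$ is $\sq^2$-acyclic, the only class $z_i$ is the unit. This is the case covered by \eqref{eqn:old}.

\subsection{The proof of Theorem \ref{thm:pres}}
Lemma \ref{lem:contraction} gives $Dh_i=q_i+a_i\times a_i$. By Lemma \ref{lem:parity}, $q_i\equiv x+w+\bar w$ modulo $2$ for some $x,w\in R_{\chi_i}$ with $\bar x=(-1)^{e_i}x$. Put $\tilde x_i=x+w+(-1)^{e_i}\bar w$, taking $\tilde x_0=1$. The image of $\tilde x_i$ in $KU^0(M)$ solves \eqref{eqn:xi}. Suppose first that $x_i$ is this solution, and let $z_i$ be the class of the triple $(\tilde x_i,a_i,h_i)$.

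Write $e=e_i+e_j$ and $\tilde x=\tilde x_i\tilde x_j-\sum_k\tilde x_k$. Formulas \eqref{eqn:sum} and \eqref{eqn:product}, together with relation (B), give
$$z_iz_j-\sum_kz_k=(\tilde x,0,g_{ij}).$$
Since $Dg_{ij}=\tilde x$ has degree zero, $SDg_{ij}=0$. So $g_{ij}$ may be replaced by $\kappa(g_{ij})$, by relation (A). Lift the latter to $y\in R_{\chi_i+\chi_j}$. Then $\tilde x-y-(-1)^e\bar y=2y'$ for an element $y'$ with $\bar y'=(-1)^ey'$. By Lemma \ref{lem:parity} and relation (C), $(0,0,y')=0$ in $\cO^e$, so that $r_e(y')=(2y',0,0)$. Hence
$$(\tilde x,0,g_{ij})=r_e(y)+(2y',0,0)=r_e(y+y'),$$
and $y+y'$ maps to \eqref{eqn:yij}. Changing $y$ by $2w$ changes $y_{ij}$ by $w-(-1)^e\bar w$, which is killed by $r_e$. This proves (IV) for these $x_i$.

Any other solution of \eqref{eqn:xi} has the form $x_i+2w_i$ with $\bar w_i=(-1)^{e_i}w_i$. Replace $z_i$ by $z_i+r_{e_i}(w_i)$. By the projection formula, $z_iz_j-\sum_kz_k$ changes by $r_e(w)$, where
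$$w=x_iw_j+w_ix_j+2w_iw_j-\sum_kw_k.$$
The element \eqref{eqn:yij} changes by $w$, so (IV) holds for every choice.

Relations (I), (II) and (III) follow from the projection formula, from $cr(y)=y+\bar y$, $r(\bar y)=r(y)$ and $\bar v=-v$, and from the values $2,\eta^2,\alpha,0$ of $r$ on $1,v,v^2,v^3$.

It remains to prove completeness. The algebra defined by (I)--(IV) is spanned additively by the elements $r_d(y)$, $\beta^lz_i$ and $\eta\beta^lz_i$. By parts (2) and (3) of Theorem \ref{thm:main}, it maps onto $KO^*(M)$, and does so isomorphically in odd degrees. Suppose that an element of degree $2d$ maps to zero. Its coefficients on the $\beta^lz_i$ are even, by part (2), so (I) and (II) rewrite it as $r_d(y)$. By \eqref{eqn:bott}, $v^{1-d}y$ lies in $c(KO^{2d-2}(M))$. Thus $y$ is an integer combination of elements $w-(-1)^d\bar w$ and of elements $x_i$ with $e_i\equiv d-1\pmod4$. Relations (I) and (II) show that $r_d$ vanishes on both kinds. \hfill$\square$

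\subsection{A further example}
The last example is a Bott tower of the totally even type studied in \cite{cr}. It shows a torsion term arising in a product of generators.

\begin{exm}
Let $P$ be the $3$-cube, with $F_j$ opposite to $F_{j+3}$, and let
$$\lambda=\begin{pmatrix}1&0&0&-1&0&0\\0&1&0&0&-1&0\\0&0&1&-2&-2&-1\end{pmatrix}.$$
The elements $u_1=t_1$, $u_2=t_2$ and $u_3=t_3L_4L_5$ satisfy $u_j^2=L_jL_{j+3}^{-1}$. The formulas of Example \ref{exm:cp1}, with $u_j$ and $F_j$ in place of $t$ and $F_1$, give triples $z_1,z_2,z_3$ of degree $1$ with first entries $x_j=u_j^{-1}(L_j-1)$. The ring $H$ is exterior on their images.

Each square $z_j^2$ lies in $\cO_0^2$. Since $H_0^{[3]}=0$, it is determined by its first entry $x_j^2=L_j+L_j^{-1}-2$. So $z_j^2=r_2(L_j-1)=r_2(u_jx_j)$. In $KU^0(M)$ the relations $u_1=u_2=1$ and $u_3=(1+x_1)(1+x_2)$ hold. The projection formula now gives
$$z_1^2=z_2^2=0,\qquad z_3^2=2z_1z_3+2z_2z_3+\eta^2z_1z_2z_3.$$
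The final term is non-zero by Theorem \ref{thm:main} and \eqref{eqn:bott}, and it lies in the kernel of $c$.
\end{exm}

\end{document}
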